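\documentclass[a4paper,12pt]{amsart}

\usepackage[english]{babel}
\usepackage[a4paper,left=28mm,right=28mm,top=32mm,bottom=32mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,esint,enumitem}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Capa}{cap}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\VDM}{VDM}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}

\title[Quantitative isocapacitary inequality]{The sharp quantitative isocapacitary inequality (the case of Monge--Amp\`ere capacity)}
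\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the isocapacitary inequalities of pluripotential theory are stable, with the optimal exponent. For a compact subset of $\C^n$, the excess of its transfinite diameter over that of a ball of equal volume controls the square of its distance from complex ellipsoids, with a dimensional constant. We deduce the sharp quantitative inequality for the Bedford--Taylor capacity, and a quadratic remainder in the Moser--Trudinger inequality on projective space. No regularity, convexity or symmetry of the set is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $n\ge2$, let $\Omega\subset\C^n$ be a bounded hyperconvex domain and let $K\subset\Omega$ be compact. The \emph{Monge--Amp\`ere capacity} of Bedford and Taylor \cite{BT} is
\[
\Capa(K,\Omega)=\sup\left\{\int_K\MA(u):\ u\text{ plurisubharmonic in }\Omega,\ -1\le u\le0\right\},
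\]
where $\MA(u)=(dd^cu)^n$ and $dd^c=\frac i\pi\partial\bar\partial$. We write $B_r$ for the closed ball of radius $r$ centered at the origin, $B=B_1$, and $\BB$ for the interior of $B$. One has $\Capa(B_r,\BB)=(\log\frac1r)^{-n}$.

In the whole space the role of capacity is played by the transfinite diameter. For $k\ge1$ and $N=\binom{n+k}{n}$ set
\[
\VDM_k(x_1,\dots,x_N)=\det\big(x_i^\nu\big)_{1\le i\le N,\ |\nu|\le k},\qquad W_k(K)=\max_{K^N}|\VDM_k|.
\]
The determinant has degree $l_k=\frac n{n+1}kN$. The \emph{transfinite diameter}, normalized so that $\rho(B_r)=r$, is
\[
\rho(K)=\lim_{k\to\infty}\left(\frac{W_k(K)}{W_k(B)}\right)^{1/l_k}.
\]
The limit exists by \cite{Z}. Let $r(K)$ be the radius of a ball with the same Lebesgue measure $|K|$ as $K$. The \emph{isocapacitary inequalities} in this setting read
\begin{equation}\label{e:iso}
\rho(K)\ge r(K),\qquad\quad \Capa(K,\BB)\ge\Capa(B_{r(K)},\BB).
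\end{equation}

In one variable they are due to P\'olya \cite{P} and Carleman \cite{Car}. In several variables, comparisons between volume and capacity are the basis of Ko\l odziej's estimate \cite{Ko}; see also \cite{AT,BJZ}. The optimal exponential rate in such comparisons was found in \cite{ACKPZ}. For circled sets, the first inequality in \eqref{e:iso} amounts to the Moser--Trudinger inequality of Ding and Tian \cite{DT} on $\PP^{n-1}$, and its equality case to the uniqueness of K\"ahler--Einstein metrics there \cite{BM}. Berman and Berndtsson \cite{BB1,BB2} developed symmetrization for circled plurisubharmonic functions in the ball. The symmetry assumption in their critical exponential inequality was recently removed by Deng, Wang and Zhou \cite{DWZ}. We include short proofs of \eqref{e:iso} for all compact sets, but these inequalities are only our starting point. Our subject is the shape of the sets for which they are almost equalities.

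For the capacities of real potential theory this question is well understood. The planar case was treated in \cite{HHW,HN}, and a non-optimal estimate in every dimension was given in \cite{FMP}. The optimal one was found by De Philippis, Marini and Mukoseeva for $p=2$, and by Mukoseeva for general $p$.

\begin{theorem}[\cite{DPMM,M}]\label{t:real}
Let $1<p<d$. If $U\subset\mathbb R^d$ is open and has the volume of the unit ball $B$, then
\[
\Capa_p(U)-\Capa_p(B)\ge c(d,p)\inf_{x\in\mathbb R^d}|U\Delta(x+B)|^2.
\]
\end{theorem}

More recent developments include the fractional capacity \cite{Frac} and an effective proof of the companion result for the Faber--Krahn inequality \cite{GMR}.

The methods of these papers do not reach \eqref{e:iso}. Theorem \ref{t:real} rests on the selection principle of \cite{CL}, and thus on a free boundary regularity theory that is not available for the degenerate equation $\MA(u)=0$. Arguments based on level sets meet the obstacle that Schwarz symmetrization does not preserve plurisubharmonicity \cite{BB1}. Even the statement has to change. If $A$ is a complex affine map, then $W_k(AK)=|\det A|^{l_k/n}W_k(K)$, so the ratio $\rho/r$ is affine invariant and the optimal shapes form a non-compact family.

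\begin{defin}
A \emph{complex ellipsoid} is the image of $B$ under an invertible complex affine map. For a compact set $K\subset\C^n$ with $|K|>0$, the \emph{asymmetry} and the \emph{deficit} are
\[
\A(K)=\inf\left\{\frac{|K\Delta E|}{|K|}:\ E\text{ complex ellipsoid},\ |E|=|K|\right\},\qquad D(K)=\log\frac{\rho(K)}{r(K)}.
\]
\end{defin}

\subsection{Main results and strategy of the proof}
Our main theorem is the following. We know of no earlier stability estimate for \eqref{e:iso}, with any exponent, that covers general sets.

\begin{theorem}\label{t:main}
There is $c=c(n)>0$ such that every compact set $K\subset\C^n$ with $|K|>0$ satisfies
\[
\log\frac{\rho(K)}{r(K)}\ge c\,\A(K)^2 .
\]
\end{theorem}

It leads to the counterpart of Theorem \ref{t:real} for the Monge--Amp\`ere capacity.

\begin{theorem}\label{t:cap}
Let $K$ be a compact subset, of positive measure, of a bounded hyperconvex domain $\Omega$. Then
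\begin{equation}\label{e:volcap}
|K|\le|B|\,\rho(\overline\Omega)^{2n}\exp\left(-\frac{2n}{\Capa(K,\Omega)^{1/n}}-c(n)\A(K)^2\right).
\end{equation}
If $\Omega=\BB$ and $|K|=|B_r|$, then
\begin{equation}\label{e:capball}
\Capa(K,\BB)-\Capa(B_r,\BB)\ge c(n,r)\,|K\Delta B_r|^2 .
\end{equation}
\end{theorem}

The exponent $2$ is optimal both in Theorem \ref{t:main} and in \eqref{e:capball}; see Remarks \ref{r:sharp1} and \ref{r:sharp2}.

We record two consequences. The first concerns the Siciak--Zaharjuta extremal function $V_K$, whose definition is recalled in Section \ref{s:red}. The integral below is comparable to the $d_1$ distance of Darvas \cite{Da}.

\begin{cor}\label{c:strong}
There are $\delta(n),C(n)>0$ such that, if $D(K)\le\delta(n)$, then
\[
\inf_E\int_{\C^n}|V_K-V_E|\,\big(\MA(V_K)+\MA(V_E)\big)\le C(n)\sqrt{D(K)},
\]
the infimum being taken over complex ellipsoids with $|E|=|K|$.
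\end{cor}

The second is a quantitative form of the theorems of Ding--Tian and Bando--Mabuchi on projective space. For $m=1$ it is a stability estimate for Onofri's inequality of the kind proved by Carlen \cite{Ca}.

\begin{cor}\label{c:ding}
Let $m\ge1$ and let $\omega=dd^c\log|z|$ be the Fubini--Study form on $\PP^m$. For a continuous $\omega$-plurisubharmonic function $\phi$, let $\mu_\phi$ be the probability measure proportional to $e^{-2(m+1)\phi}\omega^m$, and let
\[
\mathcal D(\phi)=-\frac1{m+1}\sum_{j=0}^m\int\phi\,(\omega+dd^c\phi)^j\wedge\omega^{m-j}-\frac1{2(m+1)}\log\int e^{-2(m+1)\phi}\omega^m
\]
be the Ding functional. Then, in the total variation norm,
\[
\mathcal D(\phi)\ge c(m)\inf_{g\in\mathrm{Aut}(\PP^m)}\|\mu_\phi-g^*\omega^m\|^2 .
\]
\end{cor}

The proof of Theorem \ref{t:main} uses no shape derivatives and no regularity theory. In Section \ref{s:sym} we replace the sections of $K$ by parallel complex lines with discs of the same \emph{logarithmic capacity}. This does not increase $\rho$, and it gains volume unless the sections were discs already. It follows that, on average, the sections of $K$ are within $C\sqrt{D(K)}$ of discs.

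Arocha, Bracho and Montejano \cite{ABM} proved that a convex body all of whose complex line sections are discs is a complex ellipsoid. Section \ref{s:bdd}, the core of the paper, gives a version of this fact with a \emph{linear} error bound, for arbitrary bounded sets close to a ball in measure.

Sections by lines hardly detect small distant pieces of $K$. In Section \ref{s:red} we show by the comparison principle that such pieces have negligible volume. In Section \ref{s:proof} we remove the assumption of small asymmetry by moving $K$ along a continuous symmetrization. The idea of passing from local to global stability along a flow is taken from Christ \cite{Ch}. Theorem \ref{t:cap} is proved in Section \ref{s:cap}, and the planar facts we need are collected in the Appendix.

\section{Symmetrization along complex lines}\label{s:sym}

Let $F\subset\C$ be compact and nonempty, with logarithmic capacity $\gamma(F)$. For $s\ge0$ set
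\[
F^{(s)}=\big\{w\in\C:\ |P(w)|\le e^{s\deg P}\max_F|P|\text{ for all polynomials }P\big\}.
\]
If $\gamma(F)=0$, then $F^{(s)}=F$. Otherwise $F^{(s)}$ is the union of the polynomial hull of $F$ and of $\{g_F\le s\}$, where $g_F(w)=\log|w|-\log\gamma(F)+o(1)$ is the Green function of the unbounded component of $\C\setminus F$ with pole at infinity. The level sets of $g_F$ have zero area. Hence, in both cases, $s\mapsto e^{-s}F^{(s)}$ is continuous in $L^1$, and as $s\to\infty$ it converges to $\{|w|\le\gamma(F)\}$ in $L^1$ and in the Hausdorff distance.

Given a unit vector $e\in\C^n$, we write $z=y+we$ with $y\in e^\perp$ (the Hermitian orthogonal complement) and $w\in\C$. We put $K_y=\{w:y+we\in K\}$.

\begin{defin}
Let $K\subset\C^n$ be compact. For $0\le s<\infty$, we define $T^s_eK$, $T_e^\infty K$ and $S_eK$ by replacing each nonempty section $K_y$ with, respectively,
\[
e^{-s}(K_y)^{(s)},\qquad\{|w|\le\gamma(K_y)\},\qquad\{\pi|w|^2\le|K_y|\}.
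\]
\end{defin}

These sets are compact, because $\max_{K_y}|P|$, $\gamma(K_y)$ and $|K_y|$ are upper semicontinuous in $y$. They lie in every ball $B_R$ that contains $K$. By dominated convergence, $s\mapsto T_e^sK$ is continuous in $L^1$ on $[0,\infty]$. By Lemma \ref{l:carleman} and its limit $|F|\le\pi\gamma(F)^2$,
\begin{equation}\label{e:incl}
K\subset T^0_eK,\qquad S_eK\subset T_e^\infty K,\qquad |T_e^sK|\ge|K|=|S_eK| .
\end{equation}

\begin{lemma}\label{l:mono}
For nonempty compact sets $K_1,\dots,K_N$ and $s\in[0,\infty]$,
\[
\max_{T^s_eK_1\times\dots\times T^s_eK_N}|\VDM_k|\le\max_{K_1\times\dots\times K_N}|\VDM_k| .
\]
The same holds with $S_e$ in place of $T_e^s$. In particular, these operations do not increase $W_k$ or $\rho$.
\end{lemma}

\begin{proof}
By unitary invariance we may take $e=e_n$. Fix $y_i\in e^\perp$ such that the sections $F_i=(K_i)_{y_i}$ are nonempty. The polynomial
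\[
P(w_1,\dots,w_N)=\VDM_k(y_1+w_1e,\dots,y_N+w_Ne)
\]
is homogeneous of degree $d=l_k/n$. Let $s<\infty$. Siciak's theorem states that the extremal function of a product of compact sets is the maximum of the extremal functions of the factors \cite[Theorems 5.1.7 and 5.1.8]{Kl}. It gives
\[
\max_{\prod F_i^{(s)}}|P|\le e^{sd}\max_{\prod F_i}|P| .
\]
By homogeneity, the factor $e^{sd}$ disappears when each $F_i^{(s)}$ is multiplied by $e^{-s}$. The case $s=\infty$ follows by Hausdorff convergence, and the statement for $S_e$ follows from \eqref{e:incl}.
\end{proof}

The next fact is of a classical type; we give a short proof.

\begin{lemma}\label{l:conv}
Let $K$ be compact with $|K|>0$, and let $K^*=B_{r(K)}$. There are unit vectors $v_j$ such that the sets $K_0=K$, $K_{j+1}=S_{v_j}K_j$ satisfy $|K_j\Delta K^*|\to0$.
\end{lemma}

\begin{proof}
Let $K\subset B_R$ and $I(L)=\int_L|z|^2$. Given $K_j$, put $U=K_j\setminus K^*$, $V=K^*\setminus K_j$ and $a_j=|U|=|V|$. We may assume $a_j>0$. The function
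\[
J(h)=\int 1_U(z)1_V(z+h)\big(|z|^2-|z+h|^2\big)\,dz
\]
is supported in $B_{2R}$, and
\[
\int J=a_j\big(I(U)-I(V)\big)\ge a_j\int_V\big(r(K)^2-|z|^2\big)\ge c\,a_j^3,
\]
with $c>0$ independent of $j$. Choose $h\neq0$ with $J(h)\ge c'a_j^3$ and set $v_j=h/|h|$. Translating the piece $U\cap(V-h)$ of $K_j$ by $h$ lowers $I$ by $J(h)$ and preserves the area of each section parallel to $v_j$. Among sets with these section areas, $S_{v_j}K_j$ minimizes $I$. Thus $I(K_{j+1})\le I(K_j)-c'a_j^3$, and so $a_j\to0$.
\end{proof}

Let $\G$ be the space of complex lines $\ell=y+\C e$, parametrized by unit vectors $e$ and points $y\in e^\perp$. We equip it with the measure $d\ell=dy\,de$, where $de$ is the uniform probability measure on $\partial B$. For a compact set $F\subset\C$ and a compact set $K\subset\C^n$ we define
\[
\eta(F)=\inf\big\{|F\Delta Q|:\ Q\text{ a disc},\ |Q|=|F|\big\},\qquad\bar\eta(K)=\int_\G\eta(K\cap\ell)\,d\ell,
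\]
with $\eta(F)=0$ if $|F|=0$.

\begin{prop}\label{p:slices}
Every compact set $K$ with $|K|>0$ satisfies $D(K)\ge0$ and
\[
\bar\eta(K)^2\le8|K|^2\big(e^{2nD(K)}-1\big).
\]
\end{prop}

\begin{proof}
In Lemma \ref{l:conv}, every point of $K^*$ is a limit of points of $K_j$. Hence $W_k(K^*)\le\liminf_jW_k(K_j)\le W_k(K)$, which gives $r(K)\le\rho(K)$.

Applying this to $T_e^\infty K$, we get $r(T_e^\infty K)\le\rho(K)$, that is,
\[
\int_{e^\perp}\big(\pi\gamma(K_y)^2-|K_y|\big)\,dy=|T_e^\infty K|-|K|\le|K|\big(e^{2nD(K)}-1\big).
\]
We conclude by Lemma \ref{l:planar} and the Cauchy--Schwarz inequality, averaging in $e$ at the end.
\end{proof}

\section{Stability for bounded sets with small asymmetry}\label{s:bdd}

We say that $K$ is \emph{normalized} if $|K|=|B|$, $\int_Kz=0$, and the matrix $\big(\int_Kz_i\bar z_j\big)$ is a multiple of the identity.

\begin{theorem}\label{t:rigid}
For every $R\ge2$ there are $\varepsilon=\varepsilon(n,R)>0$ and $C=C(n,R)$ such that every normalized compact set $K\subset B_R$ with $|K\Delta B|\le\varepsilon$ satisfies
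\[
|K\Delta B|\le C\,\bar\eta(K).
\]
\end{theorem}

We will use the X-ray transform $Xg(\ell)=\int_\ell g$, for which $\|Xg\|_{L^1(\G)}\le\|g\|_{L^1}$. Let $G(z)=2\pi|z|^{2-2n}/\mathcal H^{2n-1}(\partial B)$, a multiple of the Newtonian kernel of $\mathbb R^{2n}$. For bounded $g$ with compact support, polar coordinates and Fubini's theorem give
\begin{equation}\label{e:xray}
\int Xg(z+\C e)\,de=G*g(z),\qquad\int_\G|Xg|^2\,d\ell=\int\bar g\,(G*g).
\end{equation}
We will also use that, for all $r,t>0$ and $x\in\C^n$,
\begin{equation}\label{e:growth}
\mathcal H^{2n-1}\big(\partial B_r\cap(x+B_t)\big)\le C(n)\,t^{2n-1}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Put $Z=K\Delta B$ and $\alpha=|Z|$, which we may assume positive. Set
\[
f=\frac{1_K-1_B}{\alpha},\qquad\kappa=\alpha^{1/n}+\frac{\bar\eta(K)}\alpha .
\]
Note that $\|f\|_{L^1}=1$. It is enough to prove that $\kappa\ge\kappa_0(n,R)>0$, since we can then take $\varepsilon=(\kappa_0/2)^n$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\kappa$, uniformly in $K$.

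Write $\eta_\ell=\eta(K\cap\ell)$, $a_\ell=X1_Z(\ell)$ and $u=G*1_Z$. Comparing $Z$ with a ball of volume $\alpha$, we see that $u\le C\alpha^{1/n}$. By \eqref{e:xray} we have $\int a_\ell^2\,d\ell=\int_Zu$, and therefore
\begin{equation}\label{e:errors}
\int_\G(\eta_\ell+a_\ell^2)\,d\ell\le C\kappa\alpha .
\end{equation}
Let $\G_0$ be the set of lines with $|y|\le\frac12$; it has finite measure. There is $c_0=c_0(n,R)>0$ such that, for every $z\in B_R$, the directions $e$ with $z+\C e\in\G_0$ have measure at least $c_0$. On a line with $|y|<1$ the section of $B$ is the centered disc of radius $b=\sqrt{1-|y|^2}$, so Lemma \ref{l:moments} applies to $F=K_y$, with $a=a_\ell$.

\medskip\noindent
\textbf{Step 1: most of $Z$ lies in a layer of thickness comparable to $\alpha$.}
Let $d(z)=\big||z|-1\big|$ and $\beta=\frac1{4n}$. We claim that
\begin{equation}\label{e:layer}
\int_{\{d>M\alpha\}}|f|\le C\big(\kappa+M^{-\beta}\big)\qquad\text{for all }M>0 .
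\end{equation}
Let $C_0$ be the constant of Lemma \ref{l:moments}(i) for $b_0=\frac12$, and let
\[
Z'=\{z\in Z:\ d(z)>2C_0\,u(z)/c_0\}.
\]
By \eqref{e:xray}, $u(z)$ is the mean of $a_\ell$ over the lines through $z$. If $z\in Z'$, Markov's inequality shows that the directions for which $C_0a_\ell\ge d(z)$ have measure at most $c_0/2$. So, for a set of directions of measure at least $c_0/2$, the line $\ell=z+\C e$ belongs to $\G_0$ and
\[
\big||w|-b\big|\ge d(z)>C_0a_\ell .
\]
By Lemma \ref{l:moments}(i), the points of $Z\cap\ell$ with this property have area at most $\eta_\ell$. Fubini's theorem gives $\frac{c_0}2|Z'|\le\bar\eta(K)\le\kappa\alpha$.

On $Z\setminus Z'$ we have $d\le Cu$. Since $(2n-2)(1+\beta)<2n-1$, it follows from \eqref{e:growth} that $G(\cdot-x)$ is bounded in $L^{1+\beta}(\partial B_r)$, uniformly for $r\le R$ and $x\in B_R$. Minkowski's inequality yields $\|u\|_{L^{1+\beta}(\partial B_r)}\le C\alpha$. Using Chebyshev's inequality on each sphere, we get
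\[
\big|\{z\in B_R:\ M\alpha<d\le Cu\}\big|\le C\int_{\{|r-1|>M\alpha\}}\Big(\frac\alpha{|r-1|}\Big)^{1+\beta}dr\le C\alpha M^{-\beta}.
\]
This proves \eqref{e:layer}.

\medskip\noindent
\textbf{Step 2: $f$ is weakly small.}
We claim that
\begin{equation}\label{e:weak}
\int f\psi=o(1)\qquad\text{for every fixed }\psi\in C(B_R).
\end{equation}
By \eqref{e:layer} with $M=\alpha^{-1/2}$, all but $o(1)$ of the mass of $|f|$ lies in $\{d\le\sqrt\alpha\}$. Hence $|\int f\psi|\le\max_{\partial B}|\psi|+o(1)$.

Let $H_{p,q}$ be the space of harmonic polynomials that are homogeneous of degree $p$ in $z$ and $q$ in $\bar z$. These spaces are irreducible under the unitary group, and they span a dense subspace of $C(\partial B)$; see \cite[Chapter 12]{Rud}. It is thus enough to consider $\psi\in H_{p,q}$. If $p,q\le1$, then $\int f\psi=0$ because $K$ is normalized. Since $f$ is real, we are left with the case $p\ge2$.

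For an orthonormal pair $(e,e')$ let
\[
Y_{e,e'}(z)=\langle z,e\rangle^p\,\overline{\langle z,e'\rangle}^{\,q}\in H_{p,q}.
\]
On each line $y+\C e$ this function equals $w^p\,\overline{\langle y,e'\rangle}^{\,q}$. Fix $b_0\in(0,1)$. In the region where $|y|^2>1-b_0^2$ and $d\le\sqrt\alpha$ we have $|w|^2\le b_0^2+3\sqrt\alpha$. Since $|Y_{e,e'}|\le C|w|^2$ on $B_R$,
\[
\int_{\{|y|^2>1-b_0^2\}}|f\,Y_{e,e'}|\le Cb_0^2+o(1),
\]
with $C$ independent of $b_0$. On the remaining lines we use Lemma \ref{l:moments}(iii). Averaging over $(e,e')$ with the invariant probability measure, and recalling \eqref{e:errors}, we obtain
\[
\fint\Big|\int f\,Y_{e,e'}\Big|\,d(e,e')\le C(b_0)\kappa+Cb_0^2+o(1).
\]
As $b_0$ is arbitrary, the left-hand side is $o(1)$. By irreducibility, the functions $Y_{e,e'}$ span $H_{p,q}$. So $\lambda\mapsto\fint|\lambda(Y_{e,e'})|$ is a norm on the dual of this finite-dimensional space, and \eqref{e:weak} follows.

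\medskip\noindent
\textbf{Step 3: the X-ray transforms are small.}
Let $g$ be one of the functions $f,z_1f,\dots,z_nf$. We claim that
\begin{equation}\label{e:strong}
\|Xg\|_{L^1(\G_0)}=o(1).
\end{equation}
Fix $M>1$ and $\tau\in(0,1)$, and let $\chi\ge0$ be a smooth radial function of integral one supported in $B_\tau$. The function $g*\chi$ is supported in $B_{R+1}$ and has Lipschitz constant at most $C(\tau)$. By \eqref{e:weak} it is $o(1)$ at each point. Hence $\|X(g*\chi)\|_{L^1}=o(1)$.

Write $g=g_1+g_2$ with $g_1=g\,1_{\{d\le M\alpha\}}$. By \eqref{e:layer},
\[
\|X(g_2-g_2*\chi)\|_{L^1}\le2\|g_2\|_{L^1}\le C(\kappa+M^{-\beta}).
\]
By \eqref{e:xray},
\[
\|X(g_1-g_1*\chi)\|_{L^2}^2=\int\bar g_1\,(\Gamma*g_1),\qquad\Gamma=G-2\,G*\chi+G*\chi*\chi .
\]
The kernel $G$ is superharmonic, and harmonic away from the origin. Therefore $|\Gamma|\le2G$, and $\Gamma=0$ outside $B_{2\tau}$. By \eqref{e:growth}, the integral of $|\Gamma(\cdot-x)|$ over any sphere $\partial B_r$ is at most $C\tau$. Since $|g_1|\le C/\alpha$ and $g_1$ vanishes outside a shell of thickness $2M\alpha$, we get $|\Gamma*g_1|\le CM\tau$. Also $\|g_1\|_{L^1}\le C$. Adding the three contributions,
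\[
\|Xg\|_{L^1(\G_0)}\le C\big(M^{-\beta}+\sqrt{M\tau}\big)+o(1).
\]
Taking first $M$ large and then $\tau$ small proves \eqref{e:strong}.

\medskip\noindent
\textbf{Step 4: conclusion.}
We integrate Lemma \ref{l:moments}(ii) over $\G_0$, noting that $w=\langle z,e\rangle$ on the line $y+\C e$. By \eqref{e:errors} and \eqref{e:strong},
\[
c_0\le\frac1\alpha\int_{\G_0}a_\ell\,d\ell\le C\kappa+C\|Xf\|_{L^1(\G_0)}+C\sum_{i=1}^n\|X(z_if)\|_{L^1(\G_0)}=o(1).
\]
Thus $\kappa$ is bounded away from zero, as required.
\end{proof}

\section{Reduction to bounded sets}\label{s:red}

\subsection{Facts from pluripotential theory}
Let $\mathcal L^+$ be the class of plurisubharmonic functions $u$ on $\C^n$ such that $u-\log^+|z|$ is bounded. For $u\in\mathcal L^+$, $\MA(u)$ is a probability measure that does not charge pluripolar sets. The energy $\E$ on $\mathcal L^+$ is determined by $\E(\log^+|z|)=0$ and
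\begin{equation}\label{e:energy}
\E(u)-\E(v)=\frac1{n+1}\sum_{j=0}^n\int(u-v)\,(dd^cu)^j\wedge(dd^cv)^{n-j}.
\end{equation}
For a compact set $L$ of positive measure and a bounded function $\phi$ on $L$, put
\[
W_k(L,\phi)=\sup_{L^N}|\VDM_k(x_1,\dots,x_N)|\,e^{-k\sum_i\phi(x_i)}.
\]
When $\phi$ is continuous, we let $V_{L,\phi}\in\mathcal L^+$ be the upper semicontinuous regularization of $\sup\{u\in\mathcal L^+:u\le\phi\text{ on }L\}$, and we set $V_L=V_{L,0}\ge0$. We use the following results; see \cite{BT} and \cite[Section 1, Theorem B and Corollary A]{BBo}. The weights $\phi$ in them are continuous.

\begin{enumerate}[label=\textup{(P\arabic*)}]
\item If $u,v\in\mathcal L^+$, then $\int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u)$.
\item The measure $\MA(V_{L,\phi})$ is carried by $L$, and $V_{L,\phi}\le\phi$ on $L$ outside a pluripolar set.
\item The map $\phi\mapsto\E(V_{L,\phi})$ is concave and G\^ateaux differentiable, with derivative $\MA(V_{L,\phi})$.
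\item $\displaystyle\lim_{k\to\infty}\frac1{kN}\log\frac{W_k(L,\phi)}{W_k(B)}=-\E(V_{L,\phi})$. In particular, $\E(V_L)=-\frac n{n+1}\log\rho(L)$.
\end{enumerate}

Let $F\subset L$ be compact sets of positive measure. Then $V_F\ge V_L$. Keeping only the term $j=0$ in \eqref{e:energy}, we get
\begin{equation}\label{e:nested}
\int V_F\,\MA(V_L)\le n\log\frac{\rho(L)}{\rho(F)}.
\end{equation}
Next, let $\chi$ be continuous with $1_F\le\chi\le1$. For $s\ge0$ put
\[
U_s=V_{L,-s\chi},\qquad\mu(s)=\int\chi\,\MA(U_s).
\]
Then $U_s\ge V_L-s\ge-s$. By (P3) and (P4), $\mu$ is nondecreasing and
\begin{equation}\label{e:Lambda}
\int_0^s\mu(t)\,dt=\lim_{k\to\infty}\frac1{kN}\log\frac{W_k(L,-s\chi)}{W_k(L)}\ge s-\frac n{n+1}\log\frac{\rho(L)}{\rho(F)}.
\end{equation}
The last inequality is obtained by taking all the points $x_i$ in $F$.

\subsection{The volume of the distant part}
From now on we fix $R=e^5$.

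\begin{lemma}\label{l:far}
Let $K$ be compact, with $|K|=|B|$, $D(K)\le1$ and $\alpha:=|K\Delta B|\le|B|$. Then
\[
|K\setminus B_R|\le C(n)\big(D(K)+\alpha\big)^2 .
\]
\end{lemma}

\begin{proof}
Since $|K\cap B|=|B|-\alpha/2$, Proposition \ref{p:slices} gives $\log\rho(K\cap B)\ge-C\alpha$. Moreover $V_{K\cap B}\ge\log^+|z|$. Hence \eqref{e:nested} yields
\begin{equation}\label{e:tail}
\int_{\{\log|z|>1\}}\MA(V_K)\le C\big(D(K)+\alpha\big).
\end{equation}

Let $F=K\cap\{|z|\ge R\}$, which we may assume to have positive measure, and let $\sigma=1-\log r(F)\ge1$. By Proposition \ref{p:slices}, $\log(\rho(K)/\rho(F))\le\sigma$. We use \eqref{e:Lambda} with $L=K$, with $\chi$ vanishing on $\{\log|z|\le4\}$, and with $s=2\sigma$. As $\mu$ is nondecreasing, we find $\mu(s)\ge\frac12$. Consider
\[
v=\Big(1-\frac1s\Big)\log^+|z|+\frac1sU_s-1\in\mathcal L^+ .
\]
Since $s\ge2$, we have $v\ge\frac12\log^+|z|-2$, so $v>0$ wherever $\chi>0$. By (P2), on $K$ and outside a pluripolar set, $V_K=0$ and $v\le\log^+|z|-1$. Thus, up to pluripolar sets,
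\[
K\cap\{\chi>0\}\subset K\cap\{V_K<v\}\subset\{\log|z|>1\}.
\]
Since $\MA(v)\ge s^{-n}\MA(U_s)$, (P1) and \eqref{e:tail} give
\[
\frac1{2s^n}\le\int_{\{V_K<v\}}\MA(v)\le\int_{\{V_K<v\}}\MA(V_K)\le C\big(D(K)+\alpha\big).
\]
We conclude that $|F|=|B|e^{2n(1-\sigma)}\le C\sigma^{-2n}\le C(D(K)+\alpha)^2$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

Dilating discs and ellipsoids about their centers, one sees that compact sets $L\subset L'$ of positive measure satisfy
\begin{equation}\label{e:lip}
|\bar\eta(L)-\bar\eta(L')|\le2|L'\setminus L|,\qquad|\A(L)-\A(L')|\le4\,\frac{|L'\setminus L|}{|L|}.
\end{equation}
In particular, $\A$ is continuous in $L^1$. We begin with sets of small asymmetry.

\begin{prop}\label{p:local}
There are $\varepsilon_1(n),C_1(n)>0$ such that $\A(K)^2\le C_1D(K)$ whenever $\A(K)\le\varepsilon_1$.
\end{prop}

\begin{proof}
We may assume $\A(K)>0$ and $D:=D(K)\le1$. After an affine map, $|K|=|B|$ and $\alpha:=|K\Delta B|\le2|B|\A(K)$.

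The set $K'=K\cap B_R$ satisfies $|K'\Delta B|\le\alpha$. So its volume, barycenter and Hermitian covariance matrix differ by $O(\alpha)$ from those of $B$. Hence there is a complex affine map $A=\mathrm{Id}+O(\alpha)$ such that $L=AK'$ is normalized. If $\varepsilon_1$ is small, then $L\subset B_{2R}$ and $|L\Delta B|\le C\alpha$, and Theorem \ref{t:rigid} applies to $L$. Together with \eqref{e:lip}, it gives
\[
\A(K)=\A(AK)\le C\bar\eta(L)+C|K\setminus B_R|\le C\bar\eta(AK)+C|K\setminus B_R| .
\]
Since $D(AK)=D$, Proposition \ref{p:slices} and Lemma \ref{l:far} yield $\A(K)\le C\sqrt D+C\A(K)^2$. For $\varepsilon_1$ small, the last term is absorbed by the left-hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose $\delta=\delta(n)>0$ such that
\[
C_1\delta\le\varepsilon_1^2/4,\qquad4(e^{2n\delta}-1)\le\varepsilon_1/2 .
\]
If $D(K)\ge\delta$, the theorem holds because $\A\le2$. Assume then that $D(K)<\delta$. By Proposition \ref{p:local}, it suffices to show that $\A(K)\le\varepsilon_1$.

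Call a compact set $L$ \emph{admissible} if $|L|\ge|K|$ and $\rho(L)\le\rho(K)$. Such a set has $D(L)\le\delta$ and, by Proposition \ref{p:slices}, $|L|\le e^{2n\delta}|K|$. By Proposition \ref{p:local}, it is of one of two types:
\[
\text{either}\quad\A(L)\le\varepsilon_1/2\quad\text{or}\quad\A(L)>\varepsilon_1 .
\]
The type is constant along any $L^1$-continuous path of admissible sets. By \eqref{e:lip} and the choice of $\delta$, two nested admissible sets also have the same type.

Let $L$ be admissible and let $e$ be a unit vector. By \eqref{e:incl} and Lemma \ref{l:mono}, the sets $T^s_eL$ and $S_eL$ are admissible. We have $L\subset T_e^0L$, the path $T_e^sL$ joins $T_e^0L$ to $T_e^\infty L$, and $T_e^\infty L\supset S_eL$. Hence $L$ and $S_eL$ have the same type.

It follows that all the sets $K_j$ of Lemma \ref{l:conv} have the type of $K$. Since $\A(K_j)\to0$, we conclude that $\A(K)\le\varepsilon_1/2$.
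\end{proof}

\begin{proof}[Proof of Corollary \ref{c:strong}]
Let $E$ be a complex ellipsoid with $|E|=|K|$ and $t:=|K\Delta E|/|K|\le1$. Such ellipsoids exist when $D(K)$ is small, by Theorem \ref{t:main}. The set $F=K\cap E$ satisfies $V_F\ge\max(V_K,V_E)$ and $\log\rho(F)\ge\log r(K)-Ct$. Also $\rho(E)=r(K)$. By (P2), the integral in the statement equals
\[
\int V_E\,\MA(V_K)+\int V_K\,\MA(V_E).
\]
By \eqref{e:nested}, this is at most $nD(K)+Ct$. Now let $t\to\A(K)$ and apply Theorem \ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ding}]
Let $n=m+1$ and $K_\phi=\{z\in\C^n:|z|\le e^{-\phi([z])}\}$, the origin included. Then
\[
|K_\phi|=|B|\int e^{-2n\phi}\omega^m,\qquad V_{K_\phi}=(\log|z|+\phi)^+ .
\]
Rumely's formula \cite{Rum}, in the form given in \cite{DR}, states that
\[
\log\rho(K_\phi)=-\frac1n\sum_{j=0}^m\int\phi\,(\omega+dd^c\phi)^j\wedge\omega^{m-j}.
\]
Therefore $D(K_\phi)=\mathcal D(\phi)$.

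Let $E$ be a complex ellipsoid with the volume of $K_\phi$, and let $E_0=\{|Az|\le1\}$ be its centered translate. Since $E$ is convex and $K_\phi=-K_\phi$,
\[
|E\Delta E_0|\le|E\Delta(-E)|\le2|K_\phi\Delta E| .
\]
So $|K_\phi\Delta E_0|\le3|K_\phi\Delta E|$. In polar coordinates, $|K_\phi\Delta E_0|/|K_\phi|=\|\mu_\phi-g^*\omega^m\|$, where $g$ is the automorphism induced by $A$. We conclude by Theorem \ref{t:main}.
\end{proof}

\begin{rem}\label{r:sharp1}
The exponent $2$ in Theorem \ref{t:main} cannot be lowered. Take a real nonzero $\phi\in H_{2,2}$, and view its restriction to $\partial B$ as a function on $\PP^{n-1}$. For small $|t|$, $D(K_{t\phi})=\mathcal D(t\phi)$ is a smooth nonnegative function of $t$ that vanishes at $0$, so it is $O(t^2)$. A complex ellipsoid $E$ with $|E\Delta B|=O(t)$ has radial function $1+\psi+O(t^2)$, where $\psi=O(t)$ lies in the sum of the spaces $H_{p,q}$ with $p,q\le1$. Testing $1_{K_{t\phi}}-1_E$ against $\phi(z/|z|)$ then gives $\A(K_{t\phi})\ge c|t|$.
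\end{rem}

\section{Proof of Theorem \ref{t:cap}}\label{s:cap}

We first compare the two capacities, in the spirit of Alexander and Taylor \cite{AT}.

\begin{lemma}\label{l:AT}
Let $K$ and $\Omega$ be as in Theorem \ref{t:cap}. For every $s>0$,
\begin{equation}\label{e:weighted}
\limsup_{k\to\infty}\frac1{kN}\log\frac{W_k(\overline\Omega,-s1_K)}{W_k(\overline\Omega)}\le\frac{s^{n+1}}{n+1}\Capa(K,\Omega).
\end{equation}
Consequently, $\Capa(K,\Omega)^{-1/n}\le\log\big(\rho(\overline\Omega)/\rho(K)\big)$.
\end{lemma}

\begin{proof}
In \eqref{e:Lambda} take $L=\overline\Omega$, $F=K$, and $\chi$ with compact support in $\Omega$. Since $-t\le U_t\le0$ in $\Omega$, we have $\mu(t)\le t^n\Capa(\supp\chi,\Omega)$. The capacity is continuous along decreasing sequences of compact sets \cite{BT,Kl}. Letting $\supp\chi$ shrink to $K$, we get \eqref{e:weighted}.

The left-hand side of \eqref{e:weighted} is at least $s-\frac n{n+1}\log(\rho(\overline\Omega)/\rho(K))$. The choice $s=\Capa(K,\Omega)^{-1/n}$ gives the second assertion.
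\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cap}]
Inequality \eqref{e:volcap} follows at once from Lemma \ref{l:AT} and Theorem \ref{t:main}.

We turn to \eqref{e:capball}; constants now depend on $n$ and $r$. Put $t_0=\log\frac1r$ and $t_K=\Capa(K,\BB)^{-1/n}$. By Lemma \ref{l:AT}, $0\le D(K)\le t_0-t_K$. The left-hand side of \eqref{e:capball} is $t_K^{-n}-t_0^{-n}\ge c(t_0-t_K)$. It therefore suffices to show that $|K\Delta B_r|\le C\sqrt\delta$ for every sufficiently small $\delta>t_0-t_K$.

Theorem \ref{t:main} provides a complex ellipsoid $E$ with $|E|=|K|$ and
\begin{equation}\label{e:E}
|K\Delta E|\le C\sqrt\delta .
\end{equation}
As $E$ is convex and has at least half of its volume in $B$, it lies in a ball $B_C$. We have to locate its center and its axes.

\medskip\noindent
\textbf{Step 1: the center.}
For $|a|\le\frac12$, let $\Psi_a$ be the automorphism of $\BB$ that exchanges $a$ and $0$. By \cite[Chapter 2]{Rud}, its real Jacobian is
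\[
\Big(\frac{1-|a|^2}{|1-\langle z,a\rangle|^2}\Big)^{n+1}=1+2(n+1)\re\langle z,a\rangle+O(|a|^2).
\]
The capacity is invariant under $\Psi_a$, so \eqref{e:volcap} gives $|\Psi_a(K)|\le|B|e^{-2nt_K}\le e^{2n\delta}|K|$. Hence $\re\langle\int_Kz,a\rangle\le C(\delta+|a|^2)$. Taking $|a|=\sqrt\delta$, we get $|\int_Kz|\le C\sqrt\delta$. By \eqref{e:E}, the center of $E$ is then $O(\sqrt\delta)$. So we may assume that $E$ is centered in \eqref{e:E}. After a unitary change of coordinates, $E=\{\sum|z_j|^2/r_j^2\le1\}$.

\medskip\noindent
\textbf{Step 2: reduction to a set with torus symmetry.}
Let $K'=S_{e_n}\cdots S_{e_1}K$, where $e_1,\dots,e_n$ is the standard basis. This is a compact subset of $\BB$ with $|K'|=|B_r|$, invariant under the rotation of each coordinate. The maps $S_{e_j}$ fix $E$ and do not increase $L^1$ distances, so $|K'\Delta E|\le C\sqrt\delta$. In view of \eqref{e:E}, it remains to prove that
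\begin{equation}\label{e:goal}
|K'\setminus B_r|\le C\sqrt\delta .
\end{equation}
Observe that
\[
W_k(B,-s1_K)=\max_{0\le i\le N}\ e^{ksi}\max_{K^i\times B^{N-i}}|\VDM_k| .
\]
Since $S_eB=B$, Lemma \ref{l:mono} gives
\begin{equation}\label{e:wmono}
W_k(B,-s1_{K'})\le W_k(B,-s1_K).
\end{equation}

\medskip\noindent
\textbf{Step 3: the axes.}
If $L$ and $\phi$ are invariant under the torus, then
\begin{equation}\label{e:toric}
1\le\frac{W_k(L,\phi)}{\prod_{|\nu|\le k}\sup_L|z^\nu|e^{-k\phi}}\le N! .
\end{equation}
The upper bound follows by expanding the determinant. For the lower bound, rotate the $N$ points independently: the terms of the expansion are orthogonal, so the mean of $|\VDM_k|^2$ dominates the squared modulus of each of them.

Let $\Sigma=\{\theta\in[0,\infty)^n:\sum\theta_j=1\}$, and set $h_L(\theta)=\log\max_L\prod|z_j|^{\theta_j}$. If $|L|>0$, this function is homogeneous of degree one, bounded on $\Sigma$, and convex, hence continuous, in the open orthant. Since $\log N!=o(kN)$, Riemann sums in \eqref{e:toric} give
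\begin{equation}\label{e:rhotoric}
\log\rho(L)=\fint_\Sigma(h_L-h_B).
\end{equation}
Put $g=h_B-h_{K'}$, and note that $\inf_\Sigma g>0$. For $0<s<\inf_\Sigma g$ we get in the same way
\[
\lim_{k\to\infty}\frac1{kN}\log\frac{W_k(B,-s1_{K'})}{W_k(B)}=\fint_\Sigma\int_0^1(s-tg)_+\,nt^{n-1}\,dt=\frac{s^{n+1}}{n+1}\fint_\Sigma g^{-n}.
\]
By \eqref{e:wmono} and \eqref{e:weighted}, it follows that $\fint_\Sigma g^{-n}\le t_K^{-n}\le t_0^{-n}+C\delta$. By \eqref{e:rhotoric} and Proposition \ref{p:slices}, $\fint_\Sigma g=-\log\rho(K')\le t_0$. We now average the elementary inequality
\[
g^{-n}\ge t_0^{-n}+nt_0^{-n-1}(t_0-g)+t_0^{-n-2}(t_0-g)_+^2
\]
over $\Sigma$, and find $\fint_\Sigma(t_0-g)_+^2\le C\delta$.

Finally, let $L=K'\cup B_r$. On $\Sigma$ we have $h_L-h_B=-t_0+(t_0-g)_+$. Hence
\[
\log r(L)\le\log\rho(L)\le\log r+C\sqrt\delta .
\]
This gives \eqref{e:goal} and completes the proof.
\end{proof}

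\begin{rem}\label{r:sharp2}
To see that the exponent in \eqref{e:capball} is optimal, take $K=\Psi_a(B_{r'})$, with $r'=r+O(|a|^2)$ chosen so that $|K|=|B_r|$. Its capacity exceeds that of $B_r$ by $O(|a|^2)$. On the other hand, $K$ is an ellipsoid centered at $(1-r^2)a+O(|a|^3)$, so $|K\Delta B_r|\ge c|a|$.
\end{rem}

\appendix
\section{}

This appendix contains the one-variable estimates used above. Throughout, $F\subset\C$ is compact. The first one is Carleman's inequality \cite{Car}.

\begin{lemma}\label{l:carleman}
If $F\ne\emptyset$ and $s\ge0$, then $|F^{(s)}|\ge e^{2s}|F|$.
\end{lemma}

\begin{proof}
If compact sets $F_j$ decrease to $F$, then $F_j^{(s)}$ decrease to $F^{(s)}$. So we may assume that $F$ is the closure of a smooth open set. Let $A(s)=|F^{(s)}|$. At regular values $s$ of $g_F$, the Cauchy--Schwarz and isoperimetric inequalities give
\[
2\pi A'(s)=\int_{\{g_F=s\}}|\nabla g_F|\int_{\{g_F=s\}}\frac1{|\nabla g_F|}\ge\mathcal H^1(\{g_F=s\})^2\ge4\pi A(s).
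\]
It remains to integrate in $s$.
\end{proof}

The next lemma is the planar stability estimate of \cite{HHW,HN}. We prove it by quantifying an argument of Ahlfors and Beurling \cite{AB}.

\begin{lemma}\label{l:planar}
We have $\eta(F)^2\le8|F|\big(\pi\gamma(F)^2-|F|\big)$.
\end{lemma}

\begin{proof}
By scaling we may assume $|F|=\pi$. Let $\Phi(\zeta)=\frac1\pi\int_F\frac{dw}{\zeta-w}$, where $dw$ is the area measure. For each $\zeta$ there is a congruent copy $F'$ of $F$ such that $|\Phi(\zeta)|=\frac1\pi\int_{F'}\re\frac1w$. The superlevel sets of $\re\frac1w$ at positive levels are nested discs $Q_t$ of area $\pi t$, and $\frac1\pi\int_{Q_t}\re\frac1w=\sqrt t$.

Write $|F'\setminus Q_1|=\pi a$, so that $2\pi a\ge\eta(F)$. Comparing $F'\cap Q_1$ with $Q_{1-a}$, and $F'\setminus Q_1$ with $Q_{1+a}\setminus Q_1$, we get
\[
|\Phi(\zeta)|\le\sqrt{1-a}+\sqrt{1+a}-1\le1-\frac{a^2}4\le1-\frac{\eta(F)^2}{16\pi^2}=:\lambda .
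\]
The function $\Phi$ is holomorphic outside $F$, and $\zeta\Phi(\zeta)\to1$ at infinity. So the analytic capacity of $F$, and a fortiori $\gamma(F)$, is at least $1/\lambda$. Hence $\gamma(F)^2-1\ge\eta(F)^2/(8\pi^2)$.
\end{proof}

\begin{lemma}\label{l:moments}
Let $0<b_0\le b\le1$, $R\ge2$, $Q_0=\{|w|\le b\}$ and $F\subset\{|w|\le R\}$. Put $a=|F\Delta Q_0|$ and $m_p=\int_Fw^p-\int_{Q_0}w^p$. Then, with $C=C(b_0,R)$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\big|\{w\in F\Delta Q_0:\ ||w|-b|>Ca\}\big|\le\eta(F)$;
\item $a\le C\big(\eta(F)+a^2+|m_0|+|m_1|\big)$;
\item $|m_p|\le C(p,b_0,R)\big(\eta(F)+a^2\big)$ for every integer $p\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any fixed $a_0>0$, the three statements hold with a large constant when $a\ge a_0$. So we may assume that $a$ is small in terms of $b_0$.

Let $Q$ be a disc realizing $\eta(F)$, with center $\xi$ and radius $b'$. Since $\eta(F)\le2a$, we have $|Q\Delta Q_0|\le3a$, and hence $\tau:=|\xi|+|b'-b|\le Ca$. The set $Q\Delta Q_0$ is contained in $\{||w|-b|\le\tau\}$. This proves (i), and also shows that $a\le\eta(F)+C\tau$. By the mean value property,
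\[
m_0=\pi(b'^2-b^2),\qquad m_p=\pi b'^2\xi^p+O(\eta(F))\quad\text{for }p\ge1 .
\]
The cases $p=0,1$ give $\tau\le C(|m_0|+|m_1|+\eta(F))$, and so (ii). For $p\ge2$ we have $|\xi|^p\le Ca^2$, which gives (iii).
\end{proof}

\end{document}
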